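\documentclass[10pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\medskip\noindent\textit{Proof}. }
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lea}{\leq_\alpha}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\title{The $\aleph_\omega$-degrees above $0'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in $L$ the hyperarithmetic $\aleph_\omega$-degrees above $0'$ are well-ordered, with the jump as successor. In particular no $\aleph_\omega$-degree lies strictly between $0'$ and $0''$, so Post's problem above $0'$ has a negative solution at $\aleph_\omega$. We also prove that these are the only degrees above $0'$ which are comparable with every degree above $0'$.
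\end{abstract}

\section{Introduction}

Post's problem has a positive solution for every admissible ordinal $\alpha$, by a theorem of Sacks and Simpson \cite{SS}. Admissibility can be lost under relativization, and Sy Friedman showed that without it the answer may be positive \cite{Fr80} or negative \cite{Fr78}. He proved in \cite{Fr81} that in $L$ the $\aleph_{\omega_1}$-degrees above $0'$ are well-ordered, with the jump as successor. That argument rests on Fodor's lemma and needs uncountable cofinality. For $\aleph_\omega$ the theorem is false: Harrington and Solovay independently found incomparable $\aleph_\omega$-degrees above $0'$ (see \cite{CF}). This leaves Post's problem above $0'$ for $\aleph_\omega$, which asks whether there is an $\aleph_\omega$-degree, r.e.\ in $0'$, strictly between $0'$ and $0''$. More generally, one would like to know where the first incomparable degrees occur.

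Here we answer both questions. Unless stated otherwise we assume $V=L$, and $\alpha$ is an uncountable cardinal which is the supremum of an increasing $\Sigma_2(J_\alpha)$ sequence $\la\alpha_k\mid k<\omega\ra$ of infinite ordinals below $\alpha$. The main case is $\alpha=\aleph_\omega$. Let $\theta$ be the least admissible ordinal above $\alpha$. A subset of $J_\alpha$ is \textit{hyperarithmetic} if it belongs to $J_\theta$.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $X$ is hyperarithmetic and $0'\lea X$, then every $Z$ with $0'\lea Z$ satisfies $Z\lea X$ or $X'\lea Z$.
\item The hyperarithmetic $\alpha$-degrees above $0'$ are well-ordered in order type $\theta$, and the successor of each of them is its jump.
\end{enumerate}
\end{theorem}

A set reducible to a constructible set is constructible, so we obtain the following without assuming $V=L$:

\begin{corollary}[ZFC]\label{post}
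Let $\alpha=\aleph_\omega^L$ and $1\leq n<\omega$. There is no $\alpha$-degree strictly between $0^{(n)}$ and $0^{(n+1)}$.
\end{corollary}

As we recall it, the survey \cite{CF} reports work in preparation by Chong and Mourad giving the opposite answer, namely incomparable $\aleph_\omega^L$-degrees which are r.e.\ in and above $0'$. We know of no published proof of that statement, and Corollary \ref{post} contradicts it. For this reason we give a short separate proof of the case $n=1$.

Theorem \ref{main} cannot be extended by even one step:

\begin{theorem}\label{sharp}
If $0'\lea X$ and $X$ is not hyperarithmetic, then some $Z$ with $0'\lea Z$ is incomparable with $X$.
\end{theorem}

Thus the hyperarithmetic degrees form the longest well-ordered initial segment of the degrees above $0'$, and they are first-order definable in this partial order.

\begin{example}
For $\alpha=\aleph_\omega$ the degrees $0',0'',0''',\dots$ have a least upper bound, and so does every strictly increasing chain of hyperarithmetic degrees above $0'$ of length less than $\theta$ which has a hyperarithmetic upper bound. In the Turing degrees no strictly increasing $\omega$-sequence has a least upper bound.
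\end{example}

Theorem \ref{main} follows from a description of all the degrees above $0'$. For $Y\subseteq J_\alpha$ define $f_Y(k)=\la J_{\alpha_k},Y\cap J_{\alpha_k}\ra$.

\begin{theorem}\label{rep}
Let $0'\lea X$. There are $m\geq1$ and an end extension $M$ of $J_\alpha$ such that for every $Y\subseteq J_\alpha$,
$$Y\lea X\iff f_Y\text{ is }\Sigma_m(M).$$
Moreover, either $M=J_\beta$ for some $\beta\geq\alpha$, or $M$ is ill-founded and end extends $J_\theta$.
\end{theorem}

The structure $M$ is the lift-up from the proof of Jensen's covering lemma \cite{DJ}, applied to a countable hull computed by $X$. Everything else needed to build $M$ is countable, so it can be given to the reduction as an $\alpha$-finite parameter. Such a use of parameters goes back to \cite{Fr81}. The covering lemma itself was applied by Shi \cite{Shi} to the much coarser Zermelo degrees in countable cofinality. For $\alpha$-degrees we have to control the lift-up quantifier by quantifier, and we cannot arrange that it is well-founded.

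The sections are arranged as follows:
\begin{itemize}
\item Section 2: Facts about fine structure and $\alpha$-degrees, and the hull associated with a degree.
\item Section 3: There is no degree between $0'$ and $0''$.
\item Section 4: The lift-up and the proof of Theorem \ref{rep}.
\item Section 5: The proof of Theorem \ref{main}.
\item Section 6: The proof of Theorem \ref{sharp}.
\item Section 7: Some remaining questions.
\end{itemize}

\section{Preliminaries}

\subsection{Fine structure}

We use Jensen's hierarchies $J_\beta$ and $S_\nu$, where $J_\beta=S_{\omega\beta}$. Definability allows parameters. The following basic facts are from \cite{Je}.
\begin{itemize}
\item The subsets of $J_\beta$ in $J_{\beta+1}$ are those definable over $J_\beta$.
\item A $\Sigma_1$-elementary substructure of $J_\beta$ collapses to some $J_{\bb}$.
\item An amenable structure $\la J_\beta,X\ra$ has a parameter-free $\Sigma_1$ Skolem function.
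\item The statement ``$s=\la S_\xi\mid\xi\leq\nu\ra$'' is $\Delta_0$, and this sequence is in $J_\beta$ whenever $\nu<\omega\beta$.
\end{itemize}
We also need the two main theorems of that paper.

\begin{theorem}[Jensen \cite{Je}]\label{jensen}
Let $n\geq1$ and $1\leq\gamma<\beta$.
\begin{enumerate}
\item Every $\Sigma_n(J_\beta)$ relation is uniformized by a $\Sigma_n(J_\beta)$ function.
\item If some $\Sigma_n(J_\beta)$ subset of $J_\gamma$ is not in $J_\beta$, then there is a $\Sigma_n(J_\beta)$ function from a subset of $J_\gamma$ onto $J_\beta$.
\end{enumerate}
\end{theorem}

Since $V=L$ and $\alpha$ is a limit cardinal, $J_\alpha$ is closed under power sets. In particular:
$$(*)\qquad\text{Every }\omega\text{-sequence of elements of some }J_{\alpha_k}\text{ belongs to }J_\alpha.$$

Recursion along a well-founded relation in $J_\theta$ can be carried out inside $J_\theta$. In particular the rank function of such a relation is in $J_\theta$ (see \cite{Ba}). Every ordinal below $\theta$ has size at most $\alpha$ in $J_\theta$, since a cardinal of $J_\theta$ above $\alpha$ would be admissible.

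\subsection{$\alpha$-degrees}

Our references are \cite{Sa} and \cite{CF}. As usual we identify $\alpha$ with $J_\alpha$ by an $\alpha$-recursive bijection. Every $X\subseteq J_\alpha$ is regular, that is, $\la J_\alpha,X\ra$ is amenable. The usual definitions therefore take the following form.

\begin{definition}
$Y\lea X$ if the function $u\mapsto Y\cap u$, for $u\in J_\alpha$, is $\Sigma_1(J_\alpha,X)$. The jump of $X$ is
$$X'=\{\la i,x\ra\mid \la J_\alpha,X\ra\models\varphi_i(x)\},$$
where $\la\varphi_i\mid i<\omega\ra$ lists the $\Sigma_1$ formulas.
\end{definition}

The jump is monotone, $X<_\alpha X'$, and $X'$ is $\Sigma_1(J_\alpha,X)$. If $Y\lea X$ then $\Sigma_1(J_\alpha,Y)\subseteq\Sigma_1(J_\alpha,X)$. Also $\Sigma_1(J_\alpha,0')=\Sigma_2(J_\alpha)$. The hyperarithmetic sets are closed under the jump and downward closed under $\lea$, and if $Y$ is hyperarithmetic then $f_Y\in J_\theta$.

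Note that a $\Sigma_1$ statement holds in $\la J_\alpha,X\ra$ if and only if it holds in $f_X(j)$ for some $j<\omega$.

\begin{lemma}\label{seq}
Let $0'\lea X$. Then $Y\lea X$ if and only if $f_Y$ is $\Sigma_1(J_\alpha,X)$. In particular, $Y\lea0'$ if and only if $f_Y$ is $\Sigma_2(J_\alpha)$.
\end{lemma}
\pr The function $k\mapsto J_{\alpha_k}$ is $\Sigma_2(J_\alpha)$, hence $\Sigma_1(J_\alpha,X)$. This gives one direction. For the other, $Y\cap u$ can be read from $f_Y(k)$ for any $k$ with $u\subseteq J_{\alpha_k}$. $\blacksquare$

\subsection{The hull of a degree}\label{hullsec}

Let $0'\lea X$. Choose $p\in J_\alpha$ such that:
\begin{itemize}
\item $f_X$ and $f_{0'}$ are $\Sigma_1$ over $\la J_\alpha,X\ra$ in the parameter $p$.
\item $0''$ and $k\mapsto J_{\alpha_k}$ are $\Sigma_2$ over $J_\alpha$ in the parameter $p$.
\end{itemize}
Let $h$ be the $\Sigma_1$ Skolem function of $\la J_\alpha,X\ra$, and let $H=\{h(i,p)\mid i<\omega,\ h(i,p)\text{ is defined}\}$. This is a countable $\Sigma_1$-elementary substructure which contains $p$ and all the values of $f_X$ and $f_{0'}$.

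\begin{lemma}\label{hull}
\begin{enumerate}
\item $H\prec_{\Sigma_2}J_\alpha$.
\item Every function $e:\omega\to H$ is $\Sigma_1(J_\alpha,X)$.
\end{enumerate}
\end{lemma}
\pr For (1), let $\psi$ be $\Pi_1$, let $x\in H$, and suppose that $J_\alpha\models\exists y\,\psi(y,x)$. There is $i$ such that $\psi(y,x)$ is equivalent to $\la i,\la y,x\ra\ra\notin0'$. For large enough $k$ there is $y$ with $\la i,\la y,x\ra\ra\in J_{\alpha_k}\setminus0'$. This is a $\Sigma_1$ statement about $x$ and $f_{0'}(k)$, so it has a witness in $H$.

For (2), choose $i_k$ such that $e(k)=h(i_k,p)$. By $(*)$, the sequence $\la i_k\mid k<\omega\ra$ is in $J_\alpha$ and can serve as a parameter. $\blacksquare$

\medskip
Let $\pi:J_{\ba}\to J_\alpha$ be the inverse of the collapse of $H$, and let $\pi(J_{\ba_k})=J_{\alpha_k}$. Then $J_{\ba}=\bigcup_kJ_{\ba_k}$, and $k\mapsto J_{\ba_k}$ is $\Sigma_2(J_{\ba})$. Call a set \textit{small} if it is a subset of some $J_{\ba_k}$. This notation is used throughout Sections 3 and 4.

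\section{The proof for the first jump}

\begin{proposition}\label{first}
Let $0'\lea X$.
\begin{enumerate}
\item If some small $\Sigma_2(J_{\ba})$ set is not in $J_{\ba}$, then $X\lea0'$.
\item Otherwise $0''\lea X$.
\end{enumerate}
\end{proposition}
\pr For (1), by \ref{jensen}(2) there are $l<\omega$ and a $\Sigma_2$ formula $\sigma(u,x,q)$, with $q\in J_{\ba}$, which defines a function from a subset of $J_{\ba_l}$ onto $J_{\ba}$. The statement that $\sigma$ defines a partial function is $\Pi_2$, so $\sigma(u,x,\pi(q))$ defines a partial function over $J_\alpha$.

For each $k$ pick $u_k\in J_{\ba_l}$ which is mapped to $\pi^{-1}(f_X(k))$. By $(*)$, the sequence $w=\la\pi(u_k)\mid k<\omega\ra$ is in $J_\alpha$. Now $f_X(k)$ is the unique $x$ with $J_\alpha\models\sigma(w(k),x,\pi(q))$. Hence $f_X$ is $\Sigma_2(J_\alpha)$, and $X\lea0'$ by \ref{seq}.

For (2), write $0''=\{x\mid J_\alpha\models\exists y\,\psi(y,x,p)\}$, where $\psi$ is $\Pi_1$, and let $\pi(\bar p)=p$. The sets
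\begin{align*}
t_{j,k}&=\{\la y,x\ra\in J_{\ba_j}\times J_{\ba_k}\mid J_{\ba}\models\psi(y,x,\bar p)\},\\
s_k&=\{\la j,x\ra\mid j<\omega,\ x\in\ran(t_{j,k})\}
\end{align*}
are small and $\Sigma_2(J_{\ba})$, so they belong to $J_{\ba}$. That $t_{j,k}$ satisfies its definition is a $\Pi_2$ statement. Hence
$$\pi(t_{j,k})=\{\la y,x\ra\in J_{\alpha_j}\times J_{\alpha_k}\mid J_\alpha\models\psi(y,x,p)\}.$$
The set $\pi(s_k)$ is a subset of $\omega\times J_{\alpha_k}$, and for every $j<\omega$ its $j$-th section is $\ran(\pi(t_{j,k}))$. It follows that
$$0''\cap J_{\alpha_k}=\ran(\pi(s_k))\in H.$$
So all the values of $f_{0''}$ are in $H$. By \ref{hull}(2) and \ref{seq}, $0''\lea X$. $\blacksquare$

\section{The argument for an arbitrary degree}

In this section we prove Theorem \ref{rep}. Fix $X$ with $0'\lea X$. Order the pairs $(\beta,m)$, where $1\leq m<\omega$, lexicographically. Let $(\bb,m)\geq(\ba,2)$ be least such that some small $\Sigma_m(J_{\bb})$ set is not in $J_{\ba}$. There is such a pair, since $J_{\ba}$ is countable and every subset of $\omega$ is constructible. By minimality, every small set in $J_{\bb}$ is in $J_{\ba}$.

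If $(\bb,m)=(\ba,2)$, then $X\equiv_\alpha0'$ by \ref{first}(1), and by \ref{seq} we can take $M=J_\alpha$. So assume that $\bb>\ba$ or $m\geq3$. Put $\bar M=J_{\bb}$ and $n=m-1$.

\subsection{The lift-up}

\begin{definition}
Let $\mathcal F$ be the set of all functions $g$ with $\dom(g)\in J_{\ba}$ and $\ran(g)\subseteq\bar M$ such that $g\in\bar M$ if $n=0$, and $g$ is $\Sigma_n(\bar M)$ if $n\geq1$. For $g_1,\dots,g_r\in\mathcal F$ and a formula $\varphi$, let
$$\|\varphi(g_1,\dots,g_r)\|=\Big\{\la u_1,\dots,u_r\ra\in\prod_i\dom(g_i)\ \Big|\ \bar M\models\varphi(g_1(u_1),\dots,g_r(u_r))\Big\}.$$
\end{definition}

The set $\mathcal F$ contains the constant functions and the identity $\id_k$ on $J_{\ba_k}$. It is closed under restrictions to sets in $J_{\ba}$.

\begin{lemma}\label{smallsets}
\begin{enumerate}
\item The function $k\mapsto J_{\ba_k}$ is in $\mathcal F$.
\item If $\varphi$ is $\Sigma_n$ or $\Pi_n$, then $\|\varphi(g_1,\dots,g_r)\|\in J_{\ba}$.
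\end{enumerate}
\end{lemma}
\pr The function in (1) is $\Sigma_2(J_{\ba})$. If $\bb>\ba$ it belongs to $\bar M$, and if $\bb=\ba$ then $n\geq2$.

For (2) we may assume that $\varphi$ is $\Sigma_n$, by taking complements. The set in question is small. It belongs to $\bar M$ if $n=0$, and it is $\Sigma_n(\bar M)$ if $n\geq1$. In both cases it is in $J_{\ba}$ by the minimality of $(\bb,m)$. $\blacksquare$

\medskip
Consider the pairs $(a,g)$ with $g\in\mathcal F$ and $a\in\pi(\dom(g))$. Define
$$(a,g)\sim(b,g')\iff\la a,b\ra\in\pi(\|g=g'\|),\qquad (a,g)\,E\,(b,g')\iff\la a,b\ra\in\pi(\|g\in g'\|).$$
Since $\pi$ preserves $\Delta_0$ formulas, $\sim$ is an equivalence relation and a congruence for $E$. Let $M$ be the quotient structure, and write $[a,g]$ for the class of $(a,g)$. Define $\tilde\pi:\bar M\to M$ by $\tilde\pi(x)=[0,\{\la0,x\ra\}]$.

\begin{lemma}\label{los}
If $\varphi$ is $\Sigma_n$ or $\Pi_n$, then
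$$M\models\varphi([a_1,g_1],\dots,[a_r,g_r])\iff\la a_1,\dots,a_r\ra\in\pi(\|\varphi(g_1,\dots,g_r)\|).$$
The map $\tilde\pi$ is $\Sigma_m$-elementary.
\end{lemma}
\pr We argue by induction on $\varphi$. The atomic case is the definition, and $\pi$ preserves Boolean operations. Let $\varphi$ be $\exists x\,\psi(x,\vec y)$, where the quantifier is bounded if $n=0$. Put $d=\|\varphi(\vec g)\|$.

If $[b,g]$ is a witness in $M$, then $\la b,\vec a\ra\in\pi(\|\psi(g,\vec g)\|)$. The projection of $\|\psi(g,\vec g)\|$ is contained in $d$, so $\vec a\in\pi(d)$.

Conversely, suppose that $\vec a\in\pi(d)$. There is $g\in\mathcal F$ with domain $d$ such that $\bar M\models\psi(g(\vec u),g_1(u_1),\dots,g_r(u_r))$ for every $\vec u\in d$. For $n\geq1$ this is \ref{jensen}(1). For $n=0$, take the least witness in a well-ordering of $\bigcup_i\bigcup\ran(g_i)$ which belongs to $\bar M$. The set $\|\psi(g,\vec g)\|$ contains $\la\vec u,\vec u\ra$ for every $\vec u\in d$, so its image contains $\la\vec a,\vec a\ra$. By the induction hypothesis, $[\vec a,g]$ is a witness.

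It follows that $\tilde\pi$ is $\Sigma_n$-elementary, so it preserves $\Sigma_m$ formulas upward. Suppose that $\psi$ is $\Pi_n$ and $M\models\psi([a,g],\tilde\pi(y))$. Then the set $\{u\mid\bar M\models\psi(g(u),y)\}$ has a nonempty image under $\pi$. So it is nonempty, and $\bar M\models\exists x\,\psi(x,y)$. $\blacksquare$

\medskip
In particular $M$ is extensional. It also has pairs, since $\la u,v\ra\mapsto\{g(u),g'(v)\}$ is in $\mathcal F$ whenever $g$ and $g'$ are. Hence we may contract like quantifiers and parameters.

For $a\in J_{\alpha_k}$ we identify $a$ with $[a,\id_k]$. This respects membership. If $g\in J_{\ba}$, then $[a,g]$ is identified with $\pi(g)(a)$. In particular $\tilde\pi$ extends $\pi$.

\begin{lemma}\label{initial}
$M$ is an end extension of $J_\alpha$. If $\bb=\ba$ then $M=J_\alpha$, and if $\bb>\ba$ then $\tilde\pi(J_{\ba})=J_\alpha$.
\end{lemma}
\pr Let us first show that if $\ran(g)\subseteq J_{\ba}$, then $[a,g]\in J_\alpha$. By \ref{smallsets}, the set
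$$t=\{\la u,k\ra\mid k<\omega,\ g(u)\in J_{\ba_k}\}$$
is in $J_{\ba}$. Its sections $t_k$ cover $\dom(g)$. Since $\pi(\omega)=\omega$, the sets $\pi(t_k)$ cover $\pi(\dom(g))$. Pick $k$ with $a\in\pi(t_k)$. The function $g\restriction t_k$ is the set $\|g=\id_k\|$, so it is in $J_{\ba}$. Thus $[a,g]=[a,g\restriction t_k]\in J_\alpha$. This proves that $M=J_\alpha$ if $\bb=\ba$.

Suppose that $\bb>\ba$. By \ref{los}, $\tilde\pi(J_{\ba})$ is transitive in $M$, and every $[a,\id_k]$ is a member of it. Conversely, if $[a,g]\,E\,\tilde\pi(J_{\ba})$, then $a\in\pi(d)$, where $d=\{u\mid g(u)\in J_{\ba}\}$. By the first paragraph, $[a,g]=[a,g\restriction d]\in J_\alpha$. $\blacksquare$

\subsection{The sets computed by $X$}

\begin{lemma}\label{down}
If $Y\lea X$, then $f_Y$ is $\Sigma_m(M)$.
\end{lemma}
\pr We start with $Y=X$. Some small $\Sigma_m(\bar M)$ set is not in $J_{\ba}$, and so it is not in $\bar M$. By \ref{jensen}(2) there are $l<\omega$ and a $\Sigma_m$ formula $\sigma(u,x,q)$ which defines a function from a subset of $J_{\ba_l}$ onto $\bar M$. That $\sigma$ defines a partial function is a $\Pi_m$ statement, so $\sigma(u,x,\tilde\pi(q))$ defines a partial function over $M$.

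Pick $u_k\in J_{\ba_l}$ which is mapped to $\pi^{-1}(f_X(k))$. By $(*)$, the sequence $w=\la\pi(u_k)\mid k<\omega\ra$ is in $J_\alpha$. Since $f_X(k)$ is the unique $x$ with $M\models\sigma(w(k),x,\tilde\pi(q))$, the function $f_X$ is $\Sigma_m(M)$.

Now let $Y\lea X$. By \ref{seq} there are a $\Sigma_1$ formula $\varphi$ and $r\in J_\alpha$ such that
$$f_Y(k)=y\iff\exists j\,\exists u\,\big(f_X(j)=u\wedge u\models\varphi(k,y,r)\big).$$
The last conjunct is $\Delta_0$, and it is absolute between $J_\alpha$ and $M$. Hence $f_Y$ is $\Sigma_m(M)$. $\blacksquare$

\begin{lemma}\label{up}
If $f_Y$ is $\Sigma_m(M)$, then $Y\lea X$.
\end{lemma}
\pr Let $\psi$ be a $\Pi_n$ formula and $[a,g]$ a parameter such that
$$f_Y(k)=y\iff M\models\exists z\,\psi(k,y,z,[a,g]).$$
Fix $k$. Choose $j$ with $f_Y(k)\in J_{\alpha_j}$, and choose a witness $z=[c,g']$ for $y=f_Y(k)$. By \ref{smallsets}, the set
$$e_k=\{\la v,v',u\ra\in J_{\ba_j}\times\dom(g')\times\dom(g)\mid\bar M\models\psi(k,v,g'(v'),g(u))\}$$
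is in $J_{\ba}$. By \ref{los}, $\la f_Y(k),c,a\ra\in\pi(e_k)$. Conversely, if $\la y,c',a\ra\in\pi(e_k)$, then $M\models\psi(k,y,[c',g'],[a,g])$, so $y=f_Y(k)$. We conclude that
$$f_Y(k)=y\iff\exists c'\ \la y,c',a\ra\in\pi(e_k).$$
Here $a\in J_\alpha$ does not depend on $k$. The function $k\mapsto\pi(e_k)$ takes its values in $H$, so it is $\Sigma_1(J_\alpha,X)$ by \ref{hull}(2). Hence $f_Y$ is $\Sigma_1(J_\alpha,X)$, and $Y\lea X$ by \ref{seq}. $\blacksquare$

\subsection{The well-founded part}

We identify the well-founded part of $M$ with its transitive collapse, and call its elements \textit{standard}. The ill-founded case of the next lemma is a form of Ville's lemma (see \cite{Ba}).

\begin{lemma}\label{ville}
Either $M=J_\beta$ for some $\beta\geq\alpha$, or $M$ is ill-founded and end extends $J_\theta$.
\end{lemma}
\pr For every $x\in M$ there are $s,\nu\in M$ such that
$$M\models\text{``}\nu\text{ is an ordinal, }s=\la S_\xi\mid\xi\leq\nu\ra\text{ and }x\in s(\nu)\text{''}.$$
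If $m\geq2$, this is a $\Pi_2$ sentence which holds in $\bar M$. If $m=1$ and $x=[a,g]$, then $\ran(g)\subseteq S_\nu$ for some $\nu<\omega\bb$, so $x\,E\,\tilde\pi(S_\nu)$.

By $\Delta_0$-absoluteness and induction, $s(\xi)$ is the true $S_\xi$ whenever $\xi$ is standard. Suppose that $\nu$ can always be taken to be standard. Then $M$ is the union of an increasing chain of sets $S_\nu$ with no last element, so $M=J_\beta$ for some $\beta$.

Otherwise, fix such a sequence $s$ with $\nu$ nonstandard. Let $\lambda$ be the order type of the standard ordinals of $M$. It is a limit ordinal, and $M$ end extends $S_\lambda$. By \ref{initial}, $\bb>\ba$ and $\lambda>\alpha$. It suffices to prove that $S_\lambda$ is admissible, since then $J_\theta\subseteq S_\lambda$.

Only $\Delta_0$-collection needs an argument. Let $\varphi$ be $\Delta_0$ with parameters in $S_\lambda$, let $u\in S_\lambda$, and suppose that $S_\lambda\models\forall x\in u\,\exists y\,\varphi(x,y)$. Every nonstandard $\xi\leq\nu$ satisfies
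$$M\models\forall x\in u\,\exists y\in s(\xi)\,\varphi(x,y).$$
Each instance of $\Delta_0$-foundation is a $\Pi_1$ sentence true in $\bar M$, so it holds in $M$. Hence there is a least $\xi\leq\nu$ with the displayed property. There is no least nonstandard ordinal, so this $\xi$ is standard. Then $S_\xi\in S_\lambda$ is the required bound. $\blacksquare$

\medskip
Lemmas \ref{initial}--\ref{ville} prove Theorem \ref{rep}.

\section{The hyperarithmetic degrees}

For $\beta\geq\alpha$ and $m\geq1$, let
$$I(\beta,m)=\{Y\subseteq J_\alpha\mid f_Y\text{ is }\Sigma_m(J_\beta)\}.$$
These sets increase with $(\beta,m)$.

\begin{lemma}\label{jump}
If $Y\in I(\beta,m)$, then $Y'\in I(\beta,m+1)$.
\end{lemma}
\pr Let $\upsilon$ be the $\Sigma_1$ formula which defines $Y'$ over $\la J_\alpha,Y\ra$, and put
$$s_k=\{\la j,x\ra\mid j<\omega,\ x\in J_{\alpha_k}\cap J_{\alpha_j},\ f_Y(j)\models\upsilon(x)\}.$$
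Then $s_k\in J_\alpha$ and $\ran(s_k)=Y'\cap J_{\alpha_k}$.

For $k<\omega$, we have $s=s_k$ if and only if the following holds for all $j,u,w$: if $u=f_Y(j)$ and $w=f_Y(k)$, then $s\subseteq\omega\times J_{\alpha_k}$ and the $j$-th section of $s$ is as displayed. The conclusion of this implication is $\Delta_0$ in $s,j,u,w,\omega$, so ``$s=s_k$'' is $\Pi_m(J_\beta)$. Hence $f_{Y'}(k)=\la J_{\alpha_k},\ran(s_k)\ra$ defines a $\Sigma_{m+1}(J_\beta)$ function. $\blacksquare$

\begin{definition}
Let $R$ be a strict linear order on a subset $D$ of $J_\alpha$. An \textit{$R$-hierarchy} is a set $K\subseteq D\times J_\alpha$ such that $K_b=(K_{<b})'$ for every $b\in D$, where
$$K_b=\{x\mid\la b,x\ra\in K\},\qquad K_{<b}=\{\la a,x\ra\in K\mid a\,R\,b\}.$$
\end{definition}

In any hierarchy $0'\lea K_b$, and $a\,R\,b$ implies $(K_a)'\lea K_b$. A well-order carries a unique hierarchy. If the well-order is in $J_\theta$, then so is the hierarchy.

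\medskip
\noindent\textit{Proof of Theorem \ref{main}.} Say that $X$ has \textit{index} $(\beta,m)$ if $\{Y\mid Y\lea X\}=I(\beta,m)$. By Theorem \ref{rep}, every $Z$ above $0'$ either has an index or computes every hyperarithmetic set. Indeed, if $M$ end extends $J_\theta$ and $Y$ is hyperarithmetic, then $f_Y\in M$.

Let $X$ be hyperarithmetic with $0'\lea X$. The set $X'$ is hyperarithmetic and $X'\not\lea X$. Therefore $X$ has an index $(\beta,m)$, and $\beta<\theta$.

For (1), let $0'\lea Z$. If $Z$ has no index, then $X'\lea Z$. Suppose that $Z$ has index $(\gamma,l)$. If $(\gamma,l)\leq(\beta,m)$, then $Z\lea X$. Otherwise $(\beta,m+1)\leq(\gamma,l)$, and $X'\lea Z$ by \ref{jump}.

For (2), assigning to each hyperarithmetic degree above $0'$ its least index is an order embedding. So these degrees are well-ordered, and by (1) the successor is the jump. The degrees below one with index $(\beta,m)$ have order type at most $\omega\cdot(\beta+1)<\theta$. So the whole order type is at most $\theta$.

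Finally, every $\xi<\theta$ is the order type of a well-order $R\in J_\theta$ on a subset of $\alpha$. The $R$-hierarchy gives a chain of type $\xi$ of hyperarithmetic degrees above $0'$. Hence the order type is exactly $\theta$. $\blacksquare$

\medskip
Corollary \ref{post} follows by applying (1) in $L$ to $X=0^{(n)}$.

\section{Incomparable degrees}

We adapt Harrison's pseudo-well-orderings \cite{Ha}. The adaptation is possible because in cofinality $\omega$ a set quantifier over $J_\alpha$ can be represented by a tree of height $\omega$, as in Chang and Moschovakis \cite{CM}. By a \textit{tree} we mean a set of finite sequences of elements of $J_\alpha$ which is closed under initial segments. A \textit{branch} is an infinite branch.

\subsection{Trees and pseudo-hierarchies}

\begin{lemma}\label{tree}
Let $\Phi(x)$ be a first-order formula with parameters in $J_\alpha$ and with a unary predicate for $K$. There are trees $T_x$, for $x\in J_\alpha$, such that:
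\begin{enumerate}
\item The relation ``$t\in T_x$'' is $\Sigma_2(J_\alpha)$.
\item Every branch of $T_x$ determines a set $K\subseteq J_\alpha$, and $K\cap J_{\alpha_k}$ is the first component of the $k$-th term of the branch.
\item The sets determined by the branches of $T_x$ are exactly the sets $K$ with $\la J_\alpha,K\ra\models\Phi(x)$.
\end{enumerate}
\end{lemma}
\pr Write $\Phi$ using $\neg,\wedge,\exists$ and variables $v_1,\dots,v_r$, treating the parameters as values of free variables. A node of length $k+1$ is a sequence of tuples $t_0,\dots,t_k$, where $t_i$ is the restriction of $t_k$ to $J_{\alpha_i}$. The tuple $t_k$ consists of:
\begin{itemize}
\item A set $K\subseteq J_{\alpha_k}$.
\item A set $Z_\psi\subseteq(J_{\alpha_k})^r$ for each subformula $\psi$ of $\Phi$.
\item A function $W_\psi:Z_\psi\to\omega$ for each existential subformula $\psi$.
\end{itemize}
We require the truth clauses for atomic formulas, $\neg$ and $\wedge$. For $\psi=\exists v_i\,\chi$ and $\vec a\in(J_{\alpha_k})^r$, we require:
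\begin{itemize}
\item If some $\vec a{\,}'\in Z_\chi$ differs from $\vec a$ at most in place $i$, then $\vec a\in Z_\psi$.
\item If $\vec a\in Z_\psi$ and $j=W_\psi(\vec a)\leq k$, then there is such an $\vec a{\,}'\in Z_\chi$ with $a'_i\in J_{\alpha_j}$.
\end{itemize}
Lastly, a fixed assignment of $x$ and the parameters must belong to $Z_\Phi$ if it lies in $(J_{\alpha_k})^r$.

These conditions are $\Delta_0$ in the node, $x$, the parameters and $\la J_{\alpha_i}\mid i\leq k\ra$. This gives (1). Along a branch, the unions of the sets $Z_\psi$ satisfy all the truth clauses, so the union of the sets $K$ satisfies $\Phi(x)$. Conversely, given $K$ satisfying $\Phi(x)$, let $Z_\psi$ be the extension of $\psi$ and let $W_\psi$ bound a witness. The restrictions of these objects belong to $J_\alpha$ and form a branch. $\blacksquare$

\begin{definition}
An $R$-hierarchy $K$ is \textit{good} if:
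\begin{enumerate}
\item Every nonempty subset of the field of $R$ which belongs to $J_\alpha$ has an $R$-least element.
\item If $Y$ is $\Sigma_1(J_\alpha,K_a)$ for some $a$, and $Y\lea K_b$ for some $b$, then there is an $R$-least $b$ with $Y\lea K_b$.
\end{enumerate}
\end{definition}

The hierarchy of a well-order is good. If $R$ is definable over $J_\alpha$, then ``$K$ is a good $R$-hierarchy'' is first-order over $\la J_\alpha,K\ra$, uniformly in the parameters defining $R$. To see this, note that the sets $Y$ and the reductions in (2) can be quantified over by their $\Sigma_1$ indices.

\begin{lemma}\label{pseudo}
Some ill-founded linear order which is definable over $J_\alpha$ carries a good hierarchy.
\end{lemma}
\pr Let $U(e,x,t)$ be a universal $\Sigma_2(J_\alpha)$ relation. Let $T^{e,x}$ be the tree of all $t$ such that $U(e,x,t')$ holds for every initial segment $t'$ of $t$. Let $R^x$ be the Kleene--Brouwer order of $T^{x,x}$, formed with the canonical well-order of $J_\alpha$.

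By \ref{tree}, there is $e\in J_\alpha$ such that for every $x$,
$$R^x\text{ carries a good hierarchy}\iff T^{e,x}\text{ has a branch}.$$
If $T^{e,e}$ had no branch, then $R^e$ would be a well-order and would carry a good hierarchy, contradicting the equivalence. So $T^{e,e}$ has a branch. Thus $R^e$ is ill-founded, and by the equivalence it carries a good hierarchy. $\blacksquare$

\subsection{Avoiding a cone}

Fix $R$ as in \ref{pseudo}. By \ref{tree}, fix a tree $T\in J_\theta$ whose branches determine exactly the good $R$-hierarchies. Call a node of $T$ \textit{extendible} if it lies on a branch. Call a point $b$ of the field of $R$ \textit{standard} if $R$ is well-founded below $b$.

Let $K$ be an $R$-hierarchy. If $b$ is standard, then $K_b$ is hyperarithmetic. If $b$ is nonstandard, then $K_b$ computes an infinite strictly descending sequence of degrees above $0'$. By Theorem \ref{main}(2), in this case $K_b$ is not hyperarithmetic.

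\begin{lemma}\label{avoid}
Let $t\in T$ be extendible, let $b$ be nonstandard, and let $\mathcal A$ be a family of fewer than $\alpha$ subsets of $J_\alpha$. There is an extendible $t'\supsetneq t$ such that $K_b\notin\mathcal A$ for every $K$ determined by a branch through $t'$.
\end{lemma}
\pr Let $\mu=|\mathcal A|+\aleph_0$. Fix $j$ with $b\in J_{\alpha_j}$, and put $\ell_i=|t|+i+j+1$. A node $s\in T$ of length $\ell_i$ determines $K_b\cap J_{\alpha_i}$. Denote this value by $v_i(s)$, and let
$$V_i=\{v_i(s)\mid s\supseteq t\text{ is extendible and has length }\ell_i\}.$$
If $|V_i|>\mu$ for some $i$, choose an extendible $t'\supseteq t$ of length $\ell_i$ such that $v_i(t')$ differs from $Y\cap J_{\alpha_i}$ for every $Y\in\mathcal A$. This $t'$ is as required.

Toward a contradiction, assume that $|V_i|\leq\mu$ for every $i$. For a function $g\in J_\alpha$ with domain $\mu$, let $B(i,g)$ be the set of all nodes of $T$ which extend some $s\supseteq t$ of length $\ell_i$ with $v_i(s)\notin\ran(g)$. Then $V_i\subseteq\ran(g)$ if and only if $B(i,g)$ is well-founded under extension. This holds if and only if $B(i,g)$ has a rank function in $J_\theta$. So ``$V_i\subseteq\ran(g)$'' is $\Sigma_1(J_\theta)$.

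For every $i$ there is such a $g$, because $|V_i|\leq\mu$ and $J_\alpha$ is closed under power sets. By admissibility, there is a sequence $\la g_i\mid i<\omega\ra\in J_\theta$ of functions on $\mu$ with $V_i\subseteq\ran(g_i)$ for all $i$.

Let $K$ be determined by a branch through $t$, and choose $\nu_i<\mu$ with $K_b\cap J_{\alpha_i}=g_i(\nu_i)$. By $(*)$, the sequence $\la\nu_i\mid i<\omega\ra$ is in $J_\alpha$. Hence $K_b=\bigcup_ig_i(\nu_i)\in J_\theta$. This is impossible, since $b$ is nonstandard. $\blacksquare$

\medskip
\noindent\textit{Proof of Theorem \ref{sharp}.} Suppose that $0'\lea X$ and $X$ is not hyperarithmetic. There are at most $\alpha$ sets reducible to $X$. Write the family of these sets as $\bigcup_{l<\omega}\mathcal A_l$, where $|\mathcal A_l|<\alpha$.

The set of nonstandard points in $J_{\alpha_k}$ belongs to $J_\alpha$, and it is nonempty for all $k$ from some $k_0$ on. For $k\geq k_0$ it has an $R$-least element $b_k$, by clause (1) of goodness. There is no least nonstandard point, so every nonstandard point lies strictly above some $b_k$.

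Apply \ref{avoid} successively to all the pairs $(b_k,\mathcal A_l)$. This produces a branch of $T$, and so a good hierarchy $K$ such that
$$K_{b_k}\not\lea X\quad\text{for every }k\geq k_0.$$

Suppose that $X\lea K_{b_k}$ for every $k\geq k_0$. By clause (2) of goodness, there is an $R$-least $b$ with $X\lea K_b$. This $b$ is not strictly above any $b_k$, so it is standard. Then $K_b$ is hyperarithmetic, and so is $X$, a contradiction.

Hence $X\not\lea K_{b_k}$ for some $k$. The set $Z=K_{b_k}$ is above $0'$ and incomparable with $X$. $\blacksquare$

\section{Open problems}

The proof of Theorem \ref{main} compares two degrees by comparing their indices. A degree whose lift-up is ill-founded may have no index, so the following is left open:

\begin{question}
Let $0'\lea X<_\alpha Z$, where $X$ is not hyperarithmetic. Must $X'\lea Z$?
\end{question}

\begin{question}
Is the set of degrees which have an index first-order definable in the partial order of the $\aleph_\omega$-degrees above $0'$?
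\end{question}

The $\Sigma_2$-definability of a cofinal $\omega$-sequence was used in \ref{seq} and \ref{smallsets}. It holds for every $\aleph_\lambda>\lambda$ of cofinality $\omega$, but not for every singular cardinal of cofinality $\omega$.

\begin{question}
Let $\alpha$ be a cardinal of cofinality $\omega$ with no $\Sigma_2(J_\alpha)$ cofinal $\omega$-sequence. Is there a least $\alpha$-degree which computes a cofinal $\omega$-sequence?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ba} J. Barwise, \emph{Admissible sets and structures}, Springer, 1975.

\bibitem{CM} C. C. Chang and Y. N. Moschovakis, \emph{The Suslin--Kleene theorem for $V_\kappa$ with cofinality$(\kappa)=\omega$}, Pacific J. Math. \textbf{35} (1970), 565--569.

\bibitem{CF} C. T. Chong and S. D. Friedman, \emph{Ordinal recursion theory}, Handbook of Computability Theory, North-Holland, 1999; arXiv:math/9609203.

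\bibitem{DJ} K. J. Devlin and R. B. Jensen, \emph{Marginalia to a theorem of Silver}, Lecture Notes in Math. \textbf{499}, Springer, 1975, 115--142.

\bibitem{Fr78} S. D. Friedman, \emph{Negative solutions to Post's problem, I}, Generalized Recursion Theory II, North-Holland, 1978.

\bibitem{Fr80} S. D. Friedman, \emph{Post's problem without admissibility}, Adv. Math. \textbf{35} (1980), 30--49.

\bibitem{Fr81} S. D. Friedman, \emph{Negative solutions to Post's problem, II}, Ann. of Math. (2) \textbf{113} (1981), 25--43.

\bibitem{Ha} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Sa} G. E. Sacks, \emph{Higher recursion theory}, Springer, 1990.

\bibitem{SS} G. E. Sacks and S. G. Simpson, \emph{The $\alpha$-finite injury method}, Ann. Math. Logic \textbf{4} (1972), 343--367.

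\bibitem{Shi} X. Shi, \emph{Axiom $I_0$ and higher degree theory}, J. Symbolic Logic \textbf{80} (2015), 970--1021.
\end{thebibliography}

\end{document}
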